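\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\hgt}{\mathrm{ht}}

\title[Realization theorems for the MPSS]{Realization theorems\\ for the magnitude-path spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Roff asked which entries of page \(r\) of the magnitude-path spectral sequence (MPSS) can be nonzero, whether a graph of diameter \(r\) can be chosen to exhibit this, and where torsion can occur. We answer these questions. For every \(D\), we determine which differentials and which entries can be nonzero for a directed graph of diameter at most \(D\), and we show that all of them occur for finite undirected graphs of diameter \(D\). From the second page on, every such entry other than the origin can contain any finitely generated abelian group as a direct summand. The proofs use maps that commute with differentials only up to a shift in filtration, an idea of Livernet, Roff and Whitehouse, together with a construction that reduces the diameter of a finite graph while controlling its short cycles.
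\end{abstract}

\subjclass[2020]{18G40, 05C20, 05C12, 55N35}
\keywords{Magnitude-path spectral sequence, magnitude homology, path homology, diameter, torsion}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%-------------------------------------------------------------
\section{Introduction}

A basic test of our understanding of a homology theory is whether we can say what values it takes. This paper takes up that question for the magnitude-path spectral sequence of a graph. We first recall the spectral sequence and the problem, and then state the results and describe the method.

\subsubsection*{The magnitude-path spectral sequence}

Tuples of vertices in a directed graph \(G\) span a chain complex \(\RC(G)\), which is filtered by the total length of a tuple. The resulting spectral sequence is the \emph{magnitude-path spectral sequence}, or MPSS. It first appeared in work of Hepworth and Willerton \cite{HW}, and its first page is their magnitude homology. Asao showed that the path homology of Grigor'yan, Lin, Muranov and Yau is a row of the second page \cite{Asao-path, GLMY}, and that page \(r+1\) is invariant under \(r\)-homotopy \cite{Asao-filtered}.

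We use integer coefficients and index each page by \emph{degree} \(n\) and \emph{length} \(\ell\):
\[E^r_{[n,\ell]}(G) = E^r_{\ell,\,n-\ell}(G), \qquad d^r \colon E^r_{[n+1,\ell+r]}(G) \to E^r_{[n,\ell]}(G).\]
Thus \(E^1_{[n,\ell]} = \MH_{n,\ell}\) is magnitude homology and \(E^2_{[n,n]}\) is path homology.

\subsubsection*{The realization problem}

If \(G\) has diameter \(D\), then \(E^{D+1}(G)\) is concentrated at the origin. So \(r\) is the smallest diameter for which page \(r\) can be interesting. The list of open questions in \cite[\S1]{HR} begins with the following two.
\begin{enumerate}
\item[(Q1)] Given \(r\) and a location on page \(r\), is there a directed graph whose MPSS is nonzero there? Can its diameter be chosen to be \(r\)?
\item[(Q2)] Given a location on page \(r\) and a finite abelian group, is there a directed graph whose MPSS features that group in that location?
\end{enumerate}
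Hepworth and Roff expected restrictions beyond the obvious ones, and asked what they are.

Several families of examples are known. The directed cycles computed in \cite{HR} have diameter \(r\) and occupy one length in each degree of page \(r\). Kishimoto and Tong relate the entries in degree one to fundamental groups \cite{KT}. Kaneta and Yoshinaga found torsion in magnitude homology \cite{KY}, and Sazdanovic and Summers showed that any finitely generated abelian group can appear there \cite{SS}. Most relevant to us, Livernet, Roff and Whitehouse construct spheres whose page \(r+1\) has a class in any given degree \(n\) and length \(nr\) \cite[Theorem 7.3.3]{LRW}. For \(r \geq 2\) and \(n \geq 1\), however, these spheres are generalized metric spaces and not graphs, and they have infinite diameter.

\subsubsection*{The main results}

For an integer \(D \geq 1\), put
\[\RR_D = \{(n,\ell) \in \N^2 \mid n \leq \ell \leq n + \lfloor n/2 \rfloor (D-1)\}.\]
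Let \(I(n,\ell,s)\) be the filtered complex with one generator in degree \(n\) and filtration \(\ell\), which is the boundary of one generator in degree \(n+1\) and filtration \(\ell+s\). Its spectral sequence consists of two copies of \(\Z\) joined by an isomorphism \(d^s\). We call it an \emph{interval}.

\begin{mainthm}\label{thm:A}
Let \(D, s \geq 1\) and \(n, \ell \geq 0\). The following are equivalent.
\begin{enumerate}
\item The differential \(d^s \colon E^s_{[n+1,\ell+s]} \to E^s_{[n,\ell]}\) is nonzero for some directed graph of diameter at most \(D\).
\item We have \(s \leq D\), and both \((n,\ell)\) and \((n+1,\ell+s)\) lie in \(\RR_D\).
\item The interval \(I(n,\ell,s)\) is a filtered direct summand of \(\RC(G)\) for some finite undirected graph \(G\) of diameter \(D\).
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let \(1 \leq r \leq D\) and \((n,\ell) \neq (0,0)\). The following are equivalent.
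\begin{enumerate}
\item \(E^r_{[n,\ell]}(G) \neq 0\) for some directed graph \(G\) of diameter at most \(D\).
\item We have \((n,\ell) \in \RR_D\), and if \(n = 2\) then \(\ell \leq D+2-r\) or \(\ell \geq r+1\).
\item \(\Z\) is a direct summand of \(E^r_{[n,\ell]}(G)\) for some finite undirected graph \(G\) of diameter \(D\).
\end{enumerate}
If \(r \geq 2\), they are also equivalent to the following.
\begin{enumerate}
\item[(4)] Every finitely generated abelian group is a direct summand of \(E^r_{[n,\ell]}(G)\) for some finite undirected graph \(G\) of diameter \(D\).
\end{enumerate}
\end{mainthm}

For example, when \(r = D = 4\) the possible locations are these; note the gap in degree two.
\[
\begin{array}{c|ccccccc}
n & 0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
\ell & 0 & 1 & 2 \text{ or } 5 & 3,\ldots,6 & 4,\ldots,10 & 5,\ldots,11 & 6,\ldots,15
\end{array}
\]
The case \(r = D = 2\) shows that undirected graphs of diameter two have arbitrary torsion in their path homology, in any positive degree. The answers to (Q1) and (Q2) are as follows.

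\begin{maincor}\label{cor:C}
Let \(r \geq 1\).
\begin{enumerate}
\item The entry \(E^r_{[n,\ell]}\) is nonzero for some directed graph if and only if \(2 \leq n \leq \ell\) or \((n,\ell) \in \{(0,0),(1,1)\}\).
\item The graph can be chosen to have diameter \(r\) if and only if \((n,\ell) \in \RR_r\) and \((n,\ell)\) is not one of the pairs \((2,\ell)\) with \(3 \leq \ell \leq r\).
\item For \(r \geq 2\), every finite abelian group occurs as a direct summand at every location in \textup{(1)} except \((0,0)\). For \(r = 1\), it does so whenever \(3 \leq n < \ell\). All other entries are always torsion-free.
\end{enumerate}
In each case the examples can be taken to be finite and undirected.
\end{maincor}

We realize groups as direct summands, not as whole entries. We also do not determine where torsion can occur on the first page when the diameter is prescribed.

\subsubsection*{The method}

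The exactness theorem of \cite{LRW} rests on the observation that a filtered map need only commute with the differentials up to a shift of \(r\) in filtration in order to act on page \(r\). There the shift comes from an \emph{\(r\)-pair}: a subspace that cannot be left, and can be entered only by a step of length at least \(r\). A graph of finite diameter has no proper nonempty subspace of this kind, so we obtain the shift in another way. We construct cochains whose failure to be cocycles is confined to long simplices and to a few small regions. When these regions are at distance \(D\) from one another, suitable cup products are cocycles up to the required shift. The cycles they detect come from undirected versions of the suspensions and homotopy pushouts of \cite[\S7]{LRW}.

\subsubsection*{The structure of the paper}

Section~\ref{sec:bounded} fixes notation and proves the restrictions. Section~\ref{sec:witnesses} introduces \emph{witnesses}, which certify summands of a page. In Section~\ref{sec:completion} we embed any finite connected graph in a finite graph of given diameter and extend cochains to it. Section~\ref{sec:seeds} constructs witnesses in degrees one, two and three, and Section~\ref{sec:main} assembles them to prove the main results.

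%-------------------------------------------------------------
\section{Graphs of bounded diameter}\label{sec:bounded}

In this section we recall the reachability complex and the operations on it that we need. We then bound the support of the MPSS in terms of the diameter.

\subsection{The reachability complex}

A directed graph \(G\) carries the shortest path distance \(d = d_G\), and its \emph{diameter} is the supremum of \(d(u,v)\) over all ordered pairs of vertices. An undirected graph is regarded as a directed graph with each edge oriented both ways. From now on, \emph{graph} without qualification means a connected undirected graph.

The group \(\RC_n(G)\) is spanned by the tuples \(\sigma = (v_0,\ldots,v_n)\) of finite \emph{length} \(|\sigma| = \sum_i d(v_{i-1},v_i)\), where a tuple with two equal consecutive entries is set to zero. The differential \(\partial\) is the alternating sum of deletions, and \(F_\ell\) is spanned by the tuples of length at most \(\ell\). The associated graded complex is the magnitude complex \(\MC(G)\). For any filtered complex we have
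\begin{equation}\label{eq:page}
E^r_{[n,\ell]} = Z^r_{[n,\ell]} \big/ \big(Z^{r-1}_{[n,\ell-1]} + \partial Z^{r-1}_{[n+1,\ell+r-1]}\big) \qquad (r \geq 1),
\end{equation}
where \(Z^r_{[n,\ell]}\) consists of the \(n\)-chains in \(F_\ell\) whose boundary lies in \(F_{\ell-r}\). A complex \(P\) is a \emph{filtered direct summand} of \(C\) if there are filtered chain maps \(P \to C \to P\) composing to the identity. The spectral sequence of \(P\) is then a direct summand of that of \(C\).

For a cochain \(c\) we write \(\delta c = c \circ \partial\). Cochains have the usual cup product, which satisfies the Leibniz rule; see \cite{Kur} for the induced product on the MPSS. If \(c\) vanishes on \(F_i\) and \(c'\) vanishes on \(F_j\), then \(c \cup c'\) vanishes on \(F_{i+j+1}\).

\subsection{Products and cones}

The box product \(G \bx G'\) has the sum of the two distances as its distance, and the strong product \(G \boxtimes G'\) has their maximum. The shuffle map \(u \otimes u' \mapsto u \times u'\) is a filtered chain map \(\RC(G) \otimes \RC(G') \to \RC(G \bx G')\), as in \cite{HR}.

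\begin{lem}\label{lem:strong}
The complex \(\RC(G) \otimes \RC(G')\) is a filtered direct summand of \(\RC(G \boxtimes G')\).
\end{lem}

\begin{proof}
The identity on vertices \(G \bx G' \to G \boxtimes G'\) does not increase distances, so the shuffle map to \(\RC(G \boxtimes G')\) is filtered. The Alexander--Whitney map cuts a tuple in two and projects the pieces to \(G\) and \(G'\), so it is filtered too. On normalized chains it is left inverse to the shuffle map.
\end{proof}

A choice of vertex splits \(\RC(G)\) as \(\Z \oplus \widetilde{\RC}(G)\), where \(\widetilde{\RC}(G)\) is the kernel of the augmentation. Hence \(\widetilde{\RC}(G) \oplus \widetilde{\RC}(G')\) is a filtered direct summand of \(\RC(G \boxtimes G')\). The diameter of a strong product is the larger of the two diameters. So we can form direct sums of examples without raising the diameter, and we can raise the diameter to exactly \(D\) by multiplying by a path of length \(D\). It will therefore be enough to construct examples one summand at a time, with diameter \emph{at most} \(D\).

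If \(G\) has diameter at most \(D\) and \(p\) is a vertex, put \(p * (v_0,\ldots,v_n) = (p,v_0,\ldots,v_n)\). This raises length by at most \(D\), and
\begin{equation}\label{eq:cone}
\partial(p * u) = u - p * \partial u
\end{equation}
in positive degrees. The operator is a chain homotopy from the identity to the constant map at \(p\), which gives the following known fact \cite[\S2]{HR}.

\begin{lem}\label{lem:contractible}
If a directed graph has diameter at most \(D\), then page \(D+1\) of its MPSS vanishes away from \((0,0)\). \qed
\end{lem}

\subsection{The vanishing theorem}

Hepworth and Willerton observed that \(\MH_{n,\ell}\) vanishes unless \(n \leq \ell \leq nD\) \cite{HW}. The sharp upper bound is about half as large. We derive it from the description of magnitude homology as a Tor group, due to Asao and Ivanov \cite{AI}. For finite directed graphs it can also be extracted from the Gruenberg formulas of Ivanov and Mukoseev \cite{IM}.

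\begin{thm}[Vanishing Theorem]\label{thm:vanishing}
If \(G\) is a directed graph of diameter at most \(D\), then \(\MH_{n,\ell}(G) = 0\) unless \((n,\ell) \in \RR_D\).
\end{thm}

\begin{proof}
There are no chains with \(\ell < n\), so only the upper bound needs proof. Let \(\Lambda\) be the graded ring with a basis element \([u,v]\) of weight \(d(u,v)\) for each pair of vertices. Its multiplication is \([u,v][v,w] = [u,w]\) if \(d(u,v)+d(v,w) = d(u,w)\), all other products being zero. Let \(J\) be the ideal of positive weight and \(S = \Lambda/J\). For a graded right module \(M = \bigoplus_v M[v,v]\), let \(T_n(M)\) be the homology of the bar complex \(M \otimes_S J^{\otimes_S n}\). The bar complex is exact as a functor of \(M\), it is acyclic in positive degrees when \(M = [v,v]\Lambda\), and it equals \(\MC(G)\) when \(M = S\).

The group \(T_0(S)\) has weight \(0\). Since every geodesic begins with an edge, \(T_1(S) = J/J^2\) has weight \(1\), and there is an exact sequence
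\[0 \to K \to \bigoplus_{u \to v} [v,v]\Lambda \to \Lambda \to S \to 0.\]
Here the summand indexed by \(u \to v\) is shifted in weight by one and maps by left multiplication by \([u,v]\). Therefore \(T_{n+2}(S) \cong T_{n+1}(J)\) embeds in \(T_n(K)\).

As \(\Lambda\) has weights at most \(D\), the module \(K\) has weights at most \(D+1\). Filter \(K\) by weight. Each quotient is free abelian and annihilated by \(J\), so is a direct sum of modules \([v,v]S\), shifted by at most \(D+1\). It follows that if \(T_n(S)\) has weights at most \(L\), then \(T_{n+2}(S)\) has weights at most \(L+D+1\). Induction on \(n\) finishes the proof.
\end{proof}

The proofs in this section apply equally to coefficients in a field.

%-------------------------------------------------------------
\section{Witnesses}\label{sec:witnesses}

Here we package the data needed to split a cyclic group off a page, and show how to combine such data. Throughout, \(k \in \{0,2,3,4,\ldots\}\) and \(\Z/0 = \Z\).

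\subsection{Splitting a page}

We use the following part of \cite[Proposition 3.1.5]{LRW}. Let \(f \colon C \to C'\) be a map of filtered graded modules between filtered complexes, such that \((\partial f - f\partial)(F_m C) \subseteq F_{m-r}C'\) for all \(m\). Then \(f\) induces a map of bigraded modules \(E^r(C) \to E^r(C')\).

\begin{defn}
Let \(r \geq 2\). A \emph{\(k\)-witness of order \(r\) at \((n,\ell)\)} in a filtered complex \(C\) is a chain \(z \in F_\ell C_n\) together with a homomorphism \(c \colon C_n \to \Z/k\), such that
\begin{enumerate}
\item \(\partial z \in F_{\ell-r}\) and \(kz \in \partial F_{\ell+1} + F_{\ell-1}\);
\item \(c\) vanishes on \(F_{\ell-1}\) and \(\delta c\) vanishes on \(F_{\ell+r-1}\);
\item \(c(z) = 1\).
\end{enumerate}
The witness is \emph{closed} if \(\partial z = 0\) and \(kz \in \partial F_{\ell+1}\). A witness \emph{in a graph} \(G\) is one in \(\RC(G)\).
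\end{defn}

A witness of order \(r\) is also a witness of order \(r'\) whenever \(2 \leq r' \leq r\).

\begin{lem}\label{lem:split}
Let \((z,c)\) be a \(k\)-witness of order \(r\) at \((n,\ell)\) in \(C\).
\begin{enumerate}
\item The group \(\Z/k\) is a direct summand of \(E^r_{[n,\ell]}(C)\).
\item If \(k = 0\) and \(z = \partial z'\) for some \(z' \in F_{\ell+r}\), then \(I(n,\ell,r)\) is a filtered direct summand of \(C\).
\end{enumerate}
\end{lem}

\begin{proof}
Regard \(\Z/k\) as a filtered complex concentrated in degree \(n\) and filtration \(\ell\). Condition (2) says that \(c\) satisfies the hypothesis of the proposition just quoted. We obtain a map \(E^r_{[n,\ell]}(C) \to \Z/k\) sending \([z]\) to \(1\). Write \(kz = \partial x + x'\) with \(x \in F_{\ell+1}\) and \(x' \in F_{\ell-1}\). Then \(\partial x \in F_\ell\) and \(\partial x' = k\partial z \in F_{\ell-r}\). Since \(r \geq 2\), formula \eqref{eq:page} gives \(k[z] = 0\), so the map splits.

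For the second part, send the two generators of \(I(n,\ell,r)\) to \(z\) and \(z'\). A filtered chain retraction is given by \(c\) in degree \(n\) and \(\delta c\) in degree \(n+1\).
\end{proof}

\subsection{New witnesses from old}

\begin{lem}\label{lem:product-witness}
Suppose \(G\) has a \(k\)-witness at \((n,\ell)\) and \(G'\) has a \(0\)-witness at \((n',\ell')\), both of order \(r\). Then \(G \boxtimes G'\) has a \(k\)-witness of order \(r\) at \((n+n',\ell+\ell')\).
\end{lem}

\begin{proof}
By Lemma~\ref{lem:strong} we may work in the tensor product. Take \((z \otimes z', c \otimes c')\). The conditions on \(\partial(z \otimes z')\) and on \(c \otimes c'\) follow from the Leibniz rule. If \(kz = \partial x + x'\) as above, then
\[k\,z \otimes z' = \partial(x \otimes z') \pm x \otimes \partial z' + x' \otimes z',\]
and the last two terms lie in \(F_{\ell+\ell'-1}\) because \(r \geq 2\).
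\end{proof}

\begin{lem}\label{lem:cone-witness}
Let \(G\) have diameter at most \(D\) and a closed \(k\)-witness of order \(D \geq 2\) at \((n,\ell)\), where \(n \geq 1\). Then \(G\) has a \(k\)-witness of order \(D\) at \((n+1,\ell+D)\). If \(k = 0\), then \(I(n,\ell,D)\) is a filtered direct summand of \(\RC(G)\).
\end{lem}

\begin{proof}
Let \((z,c)\) be the witness and write \(kz = \partial x\) with \(x \in F_{\ell+1}\). By \eqref{eq:cone} we have \(\partial(p * z) = z\) and \(k(p * z) = x - \partial(p * x)\). Here \(x \in F_{\ell+D-1}\) and \(p * x \in F_{\ell+D+1}\), so \((p * z, \delta c)\) is the required witness. The last claim follows from Lemma~\ref{lem:split}(2).
\end{proof}

%-------------------------------------------------------------
\section{Completing a graph to a given diameter}\label{sec:completion}

Our cycles will be built in graphs of large diameter. In this section we show how to reduce the diameter to \(D\) while retaining control of closed walks of length at most \(2D\). Fix \(D \geq 2\).

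\subsection{The completion theorem}

Let \(G\) be an induced subgraph of \(H\). An \emph{excursion} is a walk in \(H\) of length at least two whose ends lie in \(G\) and whose other vertices do not. A \emph{handle} is an excursion with distinct ends.

\begin{defn}
A \emph{\(D\)-completion} of \(G\) is a graph \(H\) of diameter at most \(D\), containing \(G\) as an induced subgraph, in which every handle from \(g\) to \(g'\) has length \(m\) satisfying
\begin{equation}\label{eq:handle}
m \geq D \quad \text{and} \quad m + d_G(g,g') \geq 2D+1.
\end{equation}
\end{defn}

The next proof has two steps. The first is a free construction of the kind used to build generalized polygons. The second is a finite quotient, in the style of the filtration method of modal logic.

\begin{thm}[Completion Theorem]\label{thm:completion}
Every finite graph \(G\) has a finite \(D\)-completion.
\end{thm}

\begin{proof}
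Starting from \(H_0 = G\), form \(H_i\) from \(H_{i-1}\) by choosing two vertices at distance greater than \(D\) and joining them by a new path \(P_i\) of length \(D\). There are only countably many pairs to treat, so we can arrange that the union \(H_\infty\) has diameter at most \(D\).

Consider a handle in \(H_\infty\), which we may shorten until it is an embedded path. Let \(P_i\) be the last added path with which it shares an edge. The handle lies in \(H_i\), where the interior vertices of \(P_i\) have degree two. So it contains all of \(P_i\), and \(m \geq D\). Together with a geodesic of \(G\) it forms an embedded cycle. Removing \(P_i\) from this cycle leaves a path in \(H_{i-1}\) between the ends of \(P_i\), which has length at least \(D+1\). Thus \eqref{eq:handle} holds in \(H_\infty\).

For \(g \in G\) and \(v \notin G\), let \(\rho_g(v)\) be the least length of a walk from \(g\) to \(v\) that meets \(G\) only in its first vertex. Put \(\rho_g(v) = 2D\) if there is no such walk of length less than \(2D\). Identify two vertices outside \(G\) when all the functions \(\rho_g\) agree on them. Let \(H\) be the quotient graph, with loops and repeated edges removed. It is finite, it has diameter at most \(D\), and it contains \(G\) as an induced subgraph.

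Let \(g, v_1, \ldots, v_{m-1}, g'\) be a handle in \(H\). If \(m \geq 2D\) then \eqref{eq:handle} is clear, so assume \(m < 2D\). Every edge of \(H\) is the image of an edge of \(H_\infty\), so induction gives \(\rho_g(v_j) \leq j\). Some representative of \(v_{m-1}\) is adjacent to \(g'\). Hence \(H_\infty\) has a handle from \(g\) to \(g'\) of length at most \(m\), and \eqref{eq:handle} follows.
\end{proof}

\begin{lem}\label{lem:short-walks}
Let \(H\) be a \(D\)-completion of \(G\).
\begin{enumerate}
\item For \(g, g' \in G\) we have \(d_H(g,g') = \min\{d_G(g,g'), D\}\).
\item Let \(w\) be a closed walk in \(H\) of length \(|w| \leq 2D\) that uses an edge of \(G\). Then the edges of \(w\) that lie in \(G\) form a closed walk \(w_G\), and every vertex of \(w\) is within distance \((|w|-|w_G|)/2\) of \(w_G\).
\end{enumerate}
\end{lem}

\begin{proof}
A walk between vertices of \(G\) is a concatenation of edges of \(G\) and excursions. Either it contains a handle, and has length at least \(D\), or deleting its excursions gives a walk in \(G\). This proves (1).

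In (2), two handles and an edge of \(G\) would have total length greater than \(2D\). If there were exactly one handle, then the edges in \(G\) would form a walk between its ends, contradicting \eqref{eq:handle}. So every excursion of \(w\) is closed and based at a vertex of \(w_G\), and both claims follow.
\end{proof}

\subsection{Extending labellings}\label{subsec:labellings}

A \emph{labelling} of \(G\) in a group assigns an element \(\lambda(u,v)\) to each oriented edge, with \(\lambda(v,u) = \lambda(u,v)^{-1}\). The label of a walk is the ordered product of the labels of its edges. We call \(\lambda\) \emph{\(t\)-flat} if every closed walk of length at most \(2t\) has trivial label.

Let \(H\) be a \(D\)-completion of \(G\), and give the new edges the trivial label. For each ordered pair \((u,v)\) of vertices of \(H\), fix a geodesic from \(u\) to \(v\). Choose it inside \(G\) whenever \(u,v \in G\) and \(d_G(u,v) \leq D\), as Lemma~\ref{lem:short-walks}(1) allows. Let \(\hat\lambda(u,v)\) be the label of this geodesic. When the group is abelian, \(\hat\lambda\) is a \(1\)-cochain on \(\RC(H)\).

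\begin{lem}\label{lem:defect}
Let \(\lambda\) be a \(t\)-flat labelling of \(G\), where \(1 \leq t \leq D\), and let \(\tau = (v_0,v_1,v_2)\) be a triple in \(H\).
\begin{enumerate}
\item If \(|\tau| \leq t\), then \(\hat\lambda(v_0,v_1)\hat\lambda(v_1,v_2) = \hat\lambda(v_0,v_2)\). In the abelian case, \(\delta\hat\lambda\) therefore vanishes on \(F_t\).
\item Suppose the group is abelian, and \(N\) is a set of vertices containing every closed walk in \(G\) that has length at most \(2D\) and nonzero label. If \(|\tau| \leq D\) and \(\delta\hat\lambda(\tau) \neq 0\), then \(d_H(v_i,N) \leq |\tau| - t - 1\) for each \(i\).
\end{enumerate}
\end{lem}

\begin{proof}
The three chosen geodesics form a closed walk \(w\) of length at most \(2|\tau|\), with label \(\hat\lambda(v_0,v_1)\hat\lambda(v_1,v_2)\hat\lambda(v_0,v_2)^{-1}\). Suppose \(|\tau| \leq D\) and this label is nontrivial. Then \(w\) uses an edge of \(G\), and the closed walk \(w_G\) of Lemma~\ref{lem:short-walks} has nontrivial label. Hence \(2t+1 \leq |w_G| \leq 2|\tau|\), which proves (1). In (2), the walk \(w_G\) lies in \(N\), and each \(v_i\) is within \(\lfloor (2|\tau|-2t-1)/2 \rfloor = |\tau|-t-1\) of it.
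\end{proof}

%-------------------------------------------------------------
\section{Circles, suspensions and joins}\label{sec:seeds}

We now construct closed witnesses in degrees one, two and three. Each comes from completing a graph that models a familiar space. We continue to fix \(D \geq 2\) and \(k\).

\subsection{Circles and collared cones}

Let \(M_0\) be the circle, and for \(k \geq 2\) let \(M_k\) be the circle with a disc attached by a map of degree \(k\). Triangulate \(M_k\), and subdivide barycentrically until every closed edge walk of length at most \(2D\) is null-homotopic. This is possible by the Lebesgue number lemma, applied to the open stars of the original triangulation. Let \(Y\) be the \(1\)-skeleton.

A simplicial cocycle representing an isomorphism \(H_1(M_k) \cong \Z/k\) is a \(D\)-flat labelling \(\alpha\) of \(Y\) in \(\Z/k\). Ordering the vertices embeds the simplicial chains in \(\RC(Y)\), with each \(n\)-simplex having length \(n\). So there are chains \(y \in F_1\RC_1(Y)\) and \(x \in F_2\RC_2(Y)\) such that
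\[\partial y = 0, \qquad \alpha(y) = 1, \qquad \partial x = ky.\]
When \(k=0\) we take \(x=0\).

\begin{prop}\label{prop:one}
Some finite graph of diameter at most \(D\) has a closed \(k\)-witness of order \(D\) at \((1,1)\).
\end{prop}

\begin{proof}
In a finite \(D\)-completion of \(Y\), take \((y,\hat\alpha)\). By Lemma~\ref{lem:defect}(1), \(\delta\hat\alpha\) vanishes on \(F_D\).
\end{proof}

\begin{defn}
Let \(1 \leq t \leq D\), and let \(Q\) be the path on the vertices \(0,1,\ldots,2D\). The \emph{collared \(t\)-cone} \(A\) on \(Y\) is obtained from \(Q \bx Y\) by adding an apex \(p\) and joining it to each vertex of \(\{2D\} \times Y\) by a separate path of length \(t\). We identify \(Y\) with \(\{0\} \times Y\), and write \(\hgt(a) = d_A(a,Y)\). We extend \(\alpha\) to \(A\) by copying it on each \(\{i\} \times Y\) and giving all other edges the label \(0\).
\end{defn}

\begin{lem}\label{lem:collar}
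The collared \(t\)-cone has the following properties.
\begin{enumerate}
\item The labelling \(\alpha\) is \(t\)-flat. A closed walk of length at most \(2D\) with nonzero label lies entirely at height greater than \(D\).
\item There is a map \(h \colon \RC_*(Y) \to \RC_{*+1}(A)\), raising length by at most \(t\), such that \(\partial h(u) + h(\partial u) = u\) in positive degrees.
\end{enumerate}
\end{lem}

\begin{proof}
A closed walk that avoids \(p\) projects to a closed walk in \(Y\) with the same label and no greater length. So a closed walk of length at most \(2D\) with nonzero label passes through \(p\), which has height \(2D+t\), and it stays above height \(D\). It must also use an edge of \(Q \bx Y\), so its length is at least \(2t+1\).

For (2), let \(\iota\) be the inclusion of \(Y\) as \(\{2D\} \times Y\), and let \(q = \sum_i (i,i+1) \in \RC_1(Q)\). Put \(h(u) = p * \iota(u) - q \times u\). The identity follows from \eqref{eq:cone} and \(\partial(q \times u) = \iota(u) - u - q \times \partial u\).
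\end{proof}

Put \(b = h(y) \in F_{t+1}\RC_2(A)\). Then
\begin{equation}\label{eq:disc}
\partial b = y \qquad \text{and} \qquad kb = x - \partial h(x).
\end{equation}

\subsection{Suspensions}

\begin{prop}\label{prop:two}
Let \(2 \leq \ell \leq D\). Some finite graph \(H\) of diameter at most \(D\) has a closed \(k\)-witness of order \(D+2-\ell\) at \((2,\ell)\). If \(k = 0\), then \(I(2,\ell,D+2-\ell)\) is a filtered direct summand of \(\RC(H)\).
\end{prop}

\begin{proof}
Put \(t = \ell-1\). Glue two copies \(A_+\) and \(A_-\) of the collared \(t\)-cone along \(Y\) to form \(G\), and let \(H\) be a finite \(D\)-completion of \(G\). The argument of Lemma~\ref{lem:collar}(1) shows that \(\alpha\) is \(t\)-flat on \(G\), and that the set \(N\) of vertices of height greater than \(D\) satisfies the hypothesis of Lemma~\ref{lem:defect}(2). By Lemma~\ref{lem:short-walks}(1) we have \(d_H(N,Y) = D\).

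\emph{The cycle.} Let \(z = b_+ - b_- \in F_\ell\). By \eqref{eq:disc}, it is a cycle and \(kz = \partial(h_-(x) - h_+(x)) \in \partial F_{\ell+1}\).

\emph{The cochain.} Let \(f\) be the indicator function of \(A_+\) on the vertices of \(G\). Consider the Heisenberg group \(\Z/k \times \Z \times \Z/k\), with multiplication
\[(a,g,e)(a',g',e') = (a+a',\ g+g',\ e+e'+ag'),\]
and label the edges of \(G\) by
\[\lambda(u,v) = \big(\alpha(u,v),\ f(v)-f(u),\ \alpha(u,v)f(v)\big).\]
By induction on length, a walk \(w\) in \(G\) from \(u\) to \(v\) has label
\begin{equation}\label{eq:heis}
\big(\alpha(w),\ f(v)-f(u),\ \alpha(w)f(v)\big).
\end{equation}
So \(\lambda\) is a \(t\)-flat labelling and its second component \(\gamma\) is \(D\)-flat. Write \(\hat\lambda = (\hat\alpha,\hat\gamma,\hat\eta)\) and define
\[c = \hat\alpha \cup \hat\gamma + \delta\hat\eta.\]
The third component of the identity in Lemma~\ref{lem:defect}(1) says exactly that \(c\) vanishes on \(F_t = F_{\ell-1}\).

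\emph{The coboundary.} We have \(\delta c = \delta\hat\alpha \cup \hat\gamma - \hat\alpha \cup \delta\hat\gamma\), and we must show that this vanishes on \(F_{D+1}\). The second term does, because \(\delta\hat\gamma\) vanishes on \(F_D\). Suppose the first is nonzero on a tuple \(\sigma = (v_0,v_1,v_2,v_3)\) with \(|\sigma| \leq D+1\). Then \(\tau = (v_0,v_1,v_2)\) has length at most \(D\), so \(d_H(v_2,N) \leq |\tau|-t-1\). Also the chosen geodesic from \(v_2\) to \(v_3\) uses an edge on which \(\gamma\) is nonzero, so it meets \(Y\). Therefore
\[D = d_H(N,Y) \leq |\sigma| - t - 1 \leq D - t,\]
a contradiction.

\emph{The pairing.} The chains \(b_\pm\) lie in \(F_D\RC(G)\), so evaluating \(c\) on them involves only geodesics inside \(G\). For these, \eqref{eq:heis} gives \(\hat\gamma = \delta f\) and \(\hat\eta = \hat\alpha \cup f\). So \(c\) agrees with \(\delta\hat\alpha \cup f\) on \(b_\pm\). Since \(f = 1\) on \(A_+\), we get \(c(b_+) = \hat\alpha(\partial b_+) = 1\). If a triple in \(b_-\) has \(f = 1\) on its last vertex, then that vertex lies in \(Y\), and \(\delta\hat\alpha\) vanishes on the triple by Lemma~\ref{lem:defect}(2). So \(c(b_-) = 0\) and \(c(z) = 1\).

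It remains to prove the last claim. By \eqref{eq:cone}, the cycle \(z\) bounds in \(F_{\ell+D}\RC(H)\). Theorem~\ref{thm:vanishing} gives \(H_3(F_m/F_{m-1}) = 0\) for \(m > D+2\), so \(H_2(F_{m-1}) \to H_2(F_m)\) is injective for these \(m\). Hence \(z\) bounds in \(F_{D+2}\), and Lemma~\ref{lem:split}(2) applies.
\end{proof}

\subsection{Joins}

For \(k=0\), the next graph models the \(3\)-sphere as a union of two solid tori. The cochain we use is a discrete form of the classical expression \(\int \alpha \wedge d\gamma\) for the linking number of their core circles.

\begin{prop}\label{prop:three}
Let \(3 \leq \ell \leq D+2\). Some finite graph of diameter at most \(D\) has a closed \(k\)-witness of order \(D\) at \((3,\ell)\).
\end{prop}

\begin{proof}
Put \(t = \ell-2\). Take \(Y, A, \alpha, y, b\) as above. Let \(Y', A', \gamma, y', b'\) be the corresponding objects for \(k = 0\) and the same \(t\), so that \(\gamma\) is integer-valued. Let
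\[G = (A \bx Y') \cup (Y \bx A') \subseteq A \bx A',\]
and let \(H\) be a finite \(D\)-completion of \(G\).

Pull \(\alpha\) and \(\gamma\) back to \(G\) along the two projections, giving collapsed edges the label \(0\). Both labellings are \(t\)-flat. The function \(\varphi(a,a') = \hgt(a) - \hgt(a')\) changes by at most one along each edge of \(G\). By Lemma~\ref{lem:collar}(1), the sets \(N = \{\varphi > D\}\) and \(N' = \{\varphi < -D\}\) satisfy the hypothesis of Lemma~\ref{lem:defect}(2) for \(\alpha\) and \(\gamma\) respectively. By Lemma~\ref{lem:short-walks}(1) we have \(d_H(N,N') = D\).

\emph{The cycle.} Let \(z = y \times b' + b \times y' \in F_\ell\RC_3(G)\). Its two terms have boundaries \(-y \times y'\) and \(y \times y'\), so it is a cycle. Using \(ky = \partial x\) and \eqref{eq:disc}, we find
\[kz = \partial x \times b' + x \times y' - \partial h(x) \times y' = \partial\big(x \times b' - h(x) \times y'\big) \in \partial F_{\ell+1}.\]

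\emph{The cochain.} Let \(c = \hat\alpha \cup \delta\hat\gamma\), with values in \(\Z/k\). Since \(\hat\alpha\) vanishes on \(F_0\) and \(\delta\hat\gamma\) vanishes on \(F_t\), the cochain \(c\) vanishes on \(F_{t+1} = F_{\ell-1}\).

\emph{The coboundary.} Suppose \(\delta c = \delta\hat\alpha \cup \delta\hat\gamma\) is nonzero on \((v_0,\ldots,v_4)\). Let \(j\) and \(j'\) be the lengths of \((v_0,v_1,v_2)\) and \((v_2,v_3,v_4)\). Both are at least \(t+1\). If either exceeds \(D\), then \(j+j' \geq D+t+2\). Otherwise Lemma~\ref{lem:defect}(2) gives
\[D \leq d_H(v_2,N) + d_H(v_2,N') \leq j + j' - 2t - 2.\]
In both cases \(j+j' \geq D+t+2 = \ell+D\). So \(\delta c\) vanishes on \(F_{\ell+D-1}\).

\emph{The pairing.} Define a \(1\)-cochain \(\alpha_A\) on \(A\) by taking labels of chosen geodesics in \(A\), and define \(\gamma_{A'}\) in the same way. Let \(\bar\alpha\) and \(\bar\gamma\) be their pullbacks to \(\RC(G)\). Because the labellings are \(t\)-flat, the cochains
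\[\epsilon = \hat\alpha - \bar\alpha, \qquad \epsilon' = \hat\gamma - \bar\gamma, \qquad \delta\bar\alpha, \qquad \delta\hat\gamma\]
all vanish on \(F_t\RC(G)\). On \(\RC(G)\) we have
\[c - \bar\alpha \cup \delta\bar\gamma = \epsilon \cup \delta\hat\gamma + \delta\bar\alpha \cup \epsilon' - \delta(\bar\alpha \cup \epsilon').\]
The first two terms on the right vanish on \(F_{2t+1}\), which contains \(z\), and the third vanishes on cycles. As the Alexander--Whitney map is left inverse to the shuffle map,
\[c(z) = (\bar\alpha \cup \delta\bar\gamma)(y \times b' + b \times y') = \alpha_A(y)\,\delta\gamma_{A'}(b') = \alpha(y)\gamma(y') = 1. \qedhere\]
\end{proof}

%-------------------------------------------------------------
\section{The realization theorems}\label{sec:main}

In this section we multiply the examples of Section~\ref{sec:seeds} to fill out the region \(\RR_D\). We treat differentials first and then entries, and finally drop the bound on the diameter.

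\subsection{Differentials}

\begin{lem}\label{lem:semigroup}
Let \(D \geq 2\). Every \((n,\ell) \in \RR_D\) with \(n \neq 2\) is a sum of pairs from the list
\begin{equation}\label{eq:generators}
(1,1), \qquad (2,D+1), \qquad (3,\mu), \qquad (4,\mu+D) \qquad (3 \leq \mu \leq D+2).
\end{equation}
\end{lem}

\begin{proof}
This is clear for \(n \leq 3\). A pair \((4,\ell) \in \RR_D\) equals \((1,1)+(3,\ell-1)\) if \(\ell \leq D+3\), and otherwise is on the list. If \(n \geq 5\), subtract \((2,D+1)\) when \(\ell-n \geq D-1\), and subtract \((1,1)\) twice when \(\ell - n < D-1\). The result lies in \(\RR_D\) and has first entry at least \(3\), so induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (3) implies (1). Lemma~\ref{lem:contractible} and Theorem~\ref{thm:vanishing} show that (1) implies (2). To prove that (2) implies (3), call an interval \emph{realizable} if it is a filtered direct summand of \(\RC(G)\) for a finite graph \(G\) of diameter at most \(D\). An interval is acyclic, so it is then a summand of \(\widetilde{\RC}(G)\).

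We first list some realizable intervals. For the single edge \(K_2\), let \(u_m = (0,1,0,\ldots)\) be the alternating tuple of degree \(m\). Then \(u_m\) and \(\partial u_{m+1}\) form a basis of \(\RC_m(K_2)\), so \(\RC(K_2) \cong \Z \oplus \bigoplus_{m \geq 0} I(m,m,1)\). Combining this with Lemma~\ref{lem:cone-witness} and Propositions~\ref{prop:one}, \ref{prop:two} and~\ref{prop:three}, applied for all diameters from \(2\) to \(D\), we see that the following are realizable:
\begin{enumerate}
\item[(a)] \(I(0,0,1)\), and \(I(1,1,t)\) for \(1 \leq t \leq D\);
\item[(b)] \(I(2,\mu,t)\) for \(\mu, t \geq 2\) and \(\mu+t-2 \leq D\);
\item[(c)] \(I(3,\mu,t)\) for \(2 \leq t \leq D\) and \(3 \leq \mu \leq t+2\).
\end{enumerate}

Next, for \(s \leq t\) there is a filtered isomorphism
\[I(n,\ell,s) \otimes I(m,\mu,t) \cong I(n+m,\,\ell+\mu,\,s) \oplus I(n+m+1,\,\ell+\mu+t,\,s).\]
Indeed, write the generators of the factors as \(a = \partial b\) and \(a' = \partial b'\). The first summand is spanned by \(b \otimes a'\) and \(a \otimes a'\). The second is spanned by \(b \otimes b'\) and its boundary \(a \otimes b' \pm b \otimes a'\). This change of basis is filtered in both directions because \(s \leq t\). By Lemma~\ref{lem:strong}, if \(I(m,\mu,t)\) is realizable and \(t \geq s\), then we may \emph{shift} any realizable interval of width \(s\) by \((m,\mu)\) or by \((m+1,\mu+t)\), and it remains realizable.

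Now assume (2). If \(s = 1\), then (a) allows shifts by \((1,1)\) and by \((2,t+1)\) for \(1 \leq t \leq D\). Every element of \(\RR_D\) is a sum of these, so we obtain \(I(n,\ell,1)\) from \(I(0,0,1)\).

Suppose \(s \geq 2\). Then \(n \geq 1\), since \((1,s) \notin \RR_D\). By (a) and (c) with \(t = D\), we may shift by any pair in \eqref{eq:generators}, and hence by any element of \(\RR_D\) whose first entry is not \(2\). There are four cases.
\begin{itemize}
\item If \(n = 1\), then \(\ell = 1\) and (a) applies.
\item If \(n = 2\), then \((3,\ell+s) \in \RR_D\) gives \(\ell+s-2 \leq D\), and (b) applies.
\item If \(n = 3\) and \(\ell \leq s+2\), then (c) applies. If \(n = 3\) and \(\ell > s+2\), shift \(I(1,1,s)\) by \((2,\ell-1)\), using (a) with \(t = \ell-2\).
\item If \(n \geq 4\) and \((n-1,\ell-1) \in \RR_D\), shift \(I(1,1,s)\) by that pair. Otherwise \(n = 2j\) is even and \(\ell-n = (j-1)(D-1)+e\) with \(e > 0\). The condition \((n+1,\ell+s) \in \RR_D\) says that \(e \leq D-s\). So \(I(2,2+e,s)\) is realizable by (b), and we shift it \(j-1\) times by \((2,D+1)\).\qedhere
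\end{itemize}
\end{proof}

Over a field, it follows that Lemma~\ref{lem:contractible} and Theorem~\ref{thm:vanishing} are the only restrictions on finite summands of the MPSS.

\begin{cor}
Let \(C\) be a finite-dimensional filtered complex over a field \(\mathbb{F}\). From page one on, its spectral sequence is a direct summand of that of \(\widetilde{\RC}(G) \otimes \mathbb{F}\), for some finite graph \(G\) of diameter \(D\), if and only if \(E^1(C)\) is supported in \(\RR_D\) and \(E^{D+1}(C) = 0\).
\end{cor}

\begin{proof}
The conditions are necessary by Section~\ref{sec:bounded}. Conversely, \(C\) is a direct sum of one-dimensional complexes and intervals \(I(n,\ell,s) \otimes \mathbb{F}\) with \(s \geq 0\) \cite{Bar}. There are no one-dimensional summands, since \(E^{D+1}(C) = 0\). Intervals with \(s = 0\) contribute nothing to \(E^1\), and the others satisfy condition (2) of Theorem~\ref{thm:A}. Take the strong product of the graphs that realize them.
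\end{proof}

\subsection{Entries}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1). Theorem~\ref{thm:vanishing} gives \((n,\ell) \in \RR_D\). Suppose \(n = 2\) and \(D+2-r < \ell \leq r\). For \(s \geq r\), the differential \(d^s\) out of \((2,\ell)\) has target \((1,\ell-s)\), and the one into it has source \((3,\ell+s)\). Neither lies in \(\RR_D\). So \(E^r_{[2,\ell]} \cong E^{D+1}_{[2,\ell]} = 0\), a contradiction. Thus (1) implies (2). Clearly (4) implies (3), and (3) implies (1).

Assume (2). If \(r = 1\), note that \((n+1,\ell+1) \in \RR_D\), so (3) follows from Theorem~\ref{thm:A} with \(s = 1\).

Let \(r \geq 2\). We prove (4). Since we can form direct sums, Lemma~\ref{lem:split}(1) reduces the task to finding, for each \(k\), a \(k\)-witness of order at least \(r\) at \((n,\ell)\) in a finite graph of diameter at most \(D\). By Propositions~\ref{prop:one} and~\ref{prop:three} and Lemma~\ref{lem:cone-witness}, there are such witnesses of order \(D\) at every pair in \eqref{eq:generators}, for every \(k\). If \(n \neq 2\), write \((n,\ell)\) as a nonempty sum of these pairs. Take a \(k\)-witness for one term and \(0\)-witnesses for the others, and apply Lemma~\ref{lem:product-witness}.

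If \(n = 2\) and \(\ell \leq D+2-r\), then \(\ell \leq D\) and Proposition~\ref{prop:two} provides the witness. If \(n = 2\) and \(r+1 \leq \ell \leq D+1\), apply Proposition~\ref{prop:one} and Lemma~\ref{lem:cone-witness} with \(\ell-1\) in place of \(D\).
\end{proof}

\subsection{Graphs of arbitrary diameter}

It remains to locate the torsion on the first page. For this we stretch the construction of Kaneta and Yoshinaga \cite{KY}, which was also used in \cite{SS}.

\begin{prop}\label{prop:MH}
If \(3 \leq n < \ell\), then every finite abelian group is a direct summand of \(\MH_{n,\ell}(G)\) for some finite graph \(G\). For all other \((n,\ell)\), the group \(\MH_{n,\ell}(G)\) is free for every directed graph \(G\).
\end{prop}

\begin{proof}
If \(\ell \leq n\) then \(\MC_{n+1,\ell} = 0\), so \(\MH_{n,\ell}\) is a subgroup of a free abelian group. For \(n \leq 1\) the only nonzero groups have \(\ell = n\), by the computation of \(T_0\) and \(T_1\) in the proof of Theorem~\ref{thm:vanishing}, which does not use the diameter. In \(\MC_{*,\ell}\), the boundary of a generator of degree three is zero, or a generator up to sign, or a difference of two generators. So \(\MC_{2,\ell}/\partial\MC_{3,\ell}\) is free, and so is its subgroup \(\MH_{2,\ell}\).

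Now let \(3 \leq n < \ell\) and \(k \geq 2\), and put \(m = \ell-n+3 \geq 4\). Take the face poset of a triangulation of \(M_k\), and place a separate chain of \(m-4\) new elements above each triangle. The order complex of the resulting poset \(P\) is homotopy equivalent to \(M_k\). Adjoin a least element \(u\) and a greatest element \(v\), and let \(G\) be the undirected Hasse diagram. Every maximal chain has length \(m\), and these chains are the geodesics from \(u\) to \(v\). So the summand of \(\MC_{*,m}(G)\) spanned by tuples from \(u\) to \(v\) is, up to sign, the augmented chain complex of the order complex of \(P\), shifted by two. Hence \(\Z/k\) is a summand of \(\MH_{3,m}(G)\).

The complex \(\MC(K_2)\) has zero differential and is free of rank two in each bidegree \((j,j)\). Taking \(j = n-3\) and applying Lemma~\ref{lem:strong}, we see that \(\Z/k\) is a summand of \(\MH_{n,\ell}(G \boxtimes K_2)\). Direct sums give the general case.
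\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For a connected graph, the entry at \((0,0)\) is nonzero on every page. It is free for every directed graph: on page one it has the vertices as a basis, and on later pages the weakly connected components.

As just noted, the first page vanishes outside the locations listed in (1). Each listed location other than \((0,0)\) satisfies condition (2) of Theorem~\ref{thm:B} once \(D\) is large enough. This proves (1), and also (3) for \(r \geq 2\). Part (2) is the case \(D = r\) of Theorem~\ref{thm:B}, and part (3) for \(r = 1\) is Proposition~\ref{prop:MH}.
\end{proof}

%-------------------------------------------------------------
\end{document}
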